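\documentclass[10pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}

\begin{document}
{\huge On the macroscopic laws that follow from classical mechanics alone}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This article determines which macroscopic laws of a dilute gas are consequences of Newton's equations alone. By a consequence I mean a law that holds for all solutions, with no assumption about probabilities or ``typical'' initial states. The gas consists of $N$ identical hard spheres of diameter $\eps$ in a periodic unit box of dimension $d\ge3$.

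Drossel (2014) argues that the second law of thermodynamics is not such a consequence, because all its derivations add some rule of typicality. Her evidence that mechanics permits other behavior is the reversal argument of Loschmidt (1876). That argument produces only the mirror images of ordinary evolutions. It leaves open how much of the macroscopic behavior mechanics does fix.

Much has since been learned about typical behavior. Lanford (1975) had derived Boltzmann's equation for short times, from random initial states, in the Boltzmann--Grad limit $N\eps^{d-1}=\mathrm{const}$. Deng, Hani and Ma (2024, 2025) extended this to the lifespan of a regular solution and obtained the equations of fluid dynamics. Less is known about atypical behavior. Bodineau et al.\ (2018) analyzed the correlations that distinguish the two directions of time. Their large deviation theory (2023) shows that, for short times, hard spheres can follow solutions of certain Boltzmann equations with biased collision rates. All these evolutions obey the local balance laws of momentum and energy. Dostoglou and Xue (2015) constructed a different kind of anomaly, with a potential of extremely short range: one fast and macroscopically invisible molecule sets a resting line of molecules in motion.

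In the following, I will describe the complete set of possible macroscopic evolutions when $\eps^{-1}\ll N\ll\eps^{-d}$. This range contains the Boltzmann--Grad limit and all dilute hydrodynamic limits. Mechanics implies the continuity equation, the conservation of total momentum, and a bound on the visible kinetic energy. It implies nothing else. In particular, even the local balance laws of momentum and energy depend on an additional assumption. As far as I know, neither this characterization nor the sharp threshold $N\eps\to\infty$ has been obtained before.

The next section states the results. Section 3 examines the usual derivation of the balance laws and shows where it fails. Section 4 constructs the required trajectories.

\section{The idea of a realizable history}

The spheres have unit mass, move freely, and collide elastically. A motion is \emph{regular} if it has finitely many collisions, none of them grazing, and no sphere touches two others at once. Almost every initial state leads to a regular motion on any bounded time interval (Alexander, 1975). The macroscopic state is the empirical measure
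\[
\mu_t=\frac1N\sum_{i=1}^N\delta_{(x_i(t),v_i(t))}.
\]
The distance $\|\mu-\nu\|$ is the supremum of $\int\phi\,d(\mu-\nu)$ over functions with $|\phi|\le1$ and Lipschitz constant at most $1$. It metrizes weak convergence.

Fix any $T>0$. A \emph{history} is a continuous curve $f_t$, $0\le t\le T$, of probability measures on the one-particle phase space. Its density and current are $\varrho=\int f\,dv$ and $j=\int vf\,dv$. Given diameters $\eps=\eps_N\to0$, the history is \emph{realizable at energy} $E$ if there are regular motions whose energy per particle tends to $E$ and for which $\sup_t\|\mu_t-f_t\|\to0$ as $N\to\infty$.

\begin{theorem}\label{main}
Let $d\ge3$, $N\eps\to\infty$ and $N\eps^d\to0$. A history is realizable at energy $E$ if and only if
\begin{equation}\label{laws}
\partial_t\varrho+\dv j=0,\qquad \int v\,df_t\ \text{is constant},\qquad \frac12\int|v|^2df_t\le E\quad\text{for all }t,
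\end{equation}
the first equation holding in the sense of distributions.

More precisely, if \eqref{laws} holds and $\delta>0$, there is a constant $C$ with the following property. Whenever $C\eps^{-1}\le N\le C^{-1}\eps^{-d}$, a nonempty open set of initial states leads to regular motions with $\sup_t\|\mu_t-f_t\|\le\delta$ and with energy per particle within $\delta$ of $E$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $N\eps$ be bounded. Suppose that a history is realizable at energy $E$, has kinetic energy $E$ at all times, and has a bounded density $\varrho$. Then
\begin{equation}\label{local}
\partial_tj+\dv\int v\otimes v\,f\,dv=0 .
\end{equation}
\end{theorem}

Consider a cold gas of unit density with the velocity field
\[
(0,\ \cos(2\pi x_1+t),\ \sin(2\pi x_1+t),\ 0,\dots,0).
\]
Each fluid element moves on a circle although there is no force and no pressure. This history has constant energy and satisfies \eqref{laws}, but it violates \eqref{local}. Theorem \ref{sharp} applies to subsequences as well. A dilute gas can therefore realize this history at energy $1/2$ \emph{if and only if} $N\eps\to\infty$.

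For the second law, take a Maxwellian gas at rest with unit density and with temperatures $\Theta(1\pm a(t))$ in the two halves of the box. It satisfies \eqref{laws} with $E=d\Theta/2$, for any continuous $a$ with values in $[0,1)$. Its entropy per particle is
\[
-\int f_t\log f_t=S_{\rm eq}+\frac d4\log\bigl(1-a(t)^2\bigr).
\]
Thus every continuous entropy curve that does not exceed the equilibrium value is realizable. Heat can pass from the cold half to the hot half at any prescribed rate, while the history shows no flow and no heat current anywhere.

Weakly continuous solutions of a Vlasov equation with a smooth even pair potential also satisfy \eqref{laws}, if $E$ bounds their kinetic energy. Spheres that only repel on contact can therefore imitate an attraction at a distance.

\section{From classical mechanics to macroscopic laws}

\subsection{The standard argument}

Every empirical measure satisfies the continuity equation exactly and conserves total momentum and energy. Bounded energy makes $|v|$ uniformly integrable, so the first two statements pass to the limit. The energy can only drop under weak convergence. This proves the necessity of \eqref{laws}.

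The local balance of momentum is usually obtained in the manner of Irving and Kirkwood (1950). In a collision with $x_i-x_j=\eps\omega$, sphere $i$ receives an impulse $p=|p|\omega$ and sphere $j$ receives $-p$. For a smooth vector field $\phi(x)$,
\begin{equation}\label{balance}
\Bigl[\int\phi\cdot v\,d\mu_t\Bigr]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int v\cdot(v\cdot\nabla)\phi\,d\mu_t\,dt
+\frac1N\sum_{\rm collisions}p\cdot\bigl(\phi(x_i)-\phi(x_j)\bigr).
\end{equation}
The last term is the collisional transfer. It is at most a constant times $(\eps/N)\sum|p|$. At the usual collision frequency this is of order $N\eps^d$, and so it is dropped for a dilute gas.

\subsection{Where the standard argument is correct}

In free space, Serre (2020) proved $\sum|p|=O(N^2)$ at bounded energy per particle. For Theorem \ref{sharp} I need the bound $o(N^2)$ in a periodic box. It comes from localizing an interaction functional of the kind introduced by Bony (1987).

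\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\chi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $r>0$ put
\[
H(x)=\chi(|x|/r)\frac{x}{|x|},\qquad \Phi=\sum_{i\ne k}H(x_i-x_k)\cdot v_i .
\]
The Jacobian of $x/|x|$ is positive semidefinite, so $DH\ge-C/r$ as a quadratic form. Here and below $C$ does not depend on $r$ or $N$. For large $N$, every ball of radius $3r$ contains at most $n_r=Cr^dN$ centers at all times, because $\varrho$ is bounded. Hence $|\Phi|\le Cn_rN$, and between collisions
\[
\dot\Phi=\frac12\sum_{i\neq k}(v_i-v_k)\cdot DH(x_i-x_k)(v_i-v_k)\ge-Cn_rN/r .
\]
In a collision, $\Phi$ jumps by
\[
2|p|+|p|\sum_{k\ne i,j}\omega\cdot\bigl(H(x_i-x_k)-H(x_j-x_k)\bigr)\ge|p|\,(2-C\eps n_r/r).
\]
Since $N\eps$ is bounded, this is at least $|p|$ for small $r$. It follows that $\sum|p|\le Cr^{d-1}N^2$ for large $N$. As $r$ is arbitrarily small, the collisional transfer tends to zero. Second moments converge at each time because no energy is lost in the limit. Dominated convergence in \eqref{balance} gives \eqref{local}.
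\end{proof}

\subsection{The problem with the standard argument}

If $N\eps\to\infty$, a row of $1/\eps$ almost touching spheres has macroscopic length and negligible mass. Like Newton's cradle, it transmits an impulse almost instantly. I will call such a row a \emph{rod}. Almost touching spheres have been used by Burdzy and Duarte (2019) and Burago and Ivanov (2021) to produce very many collisions.

A rod that is struck only at its ends is not enough. It serves about $1/\eps$ particles per unit time, which is comparable to its own mass. The rod must be shared among a large number $B$ of entry points. The following lemma does this, using the classical reduction of hard rods to free points (Jepsen, 1965). Put $g=\eps^3$ and $\eps'=\eps+g$.

\begin{lemma}\label{rod}
Let $I$ be a set of $B$ nonnegative integers with $\eps'\max I\le1/2$, let $u\in\{1,2\}$, and let $\eps$ be small, depending on $B$. There are a number $\ell$ with $|\ell-1|\le\eps'$ and a regular motion of at most $3/\eps$ spheres on a line with the following properties. At the start, spheres at the points $i\eps'$, $i\in I$, have velocity $u$ and all others rest. At the end the same holds with the points $i\eps'+\ell$. No spheres touch at these two instants. The duration and all displacements are at most $2\eps^2$.
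\end{lemma}

\begin{proof}
Choose an integer $n$ such that $\ell=n\eps'-B\eps$ is within $\eps'$ of $1$. Then $\max I<n\le2/\eps$. Put points at $ig$ for $i\in\{0,\dots,n+\max I\}\setminus(I+n)$. Let those with $i\in I$ move with velocity $u$ through the others until they have advanced by $ng$.

Number the points from the left at each time, starting with $0$. If point number $k$ is at $y$, place a sphere at $y+k\eps$. Each crossing of two points becomes an elastic collision, and three points never coincide. The point that starts at $ig$ has initial number $i$ and final number $i+n-B$. This gives the stated positions.
\end{proof}

\section{From macroscopic histories to classical mechanics}

This section proves the second part of Theorem \ref{main}. Sufficiency of \eqref{laws} follows by letting $\delta\to0$ slowly.

In a suitable frame, the gas will stream past stationary devices that are themselves built from a small fraction of the spheres. Gas spheres collide only with the devices. One kind of device changes the velocity distribution at one place, and another moves momentum and energy between two places. The idea of building machines from billiard balls is due to Fredkin and Toffoli (1982). Here there are no fixed mirrors, and most of the work goes into excluding unwanted collisions.

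\subsection{Kicks and devices}

Let $\bn_1,\dots,\bn_d$ be the coordinate vectors. Fix a basis $\cE$ of rational unit vectors, each having nonzero coordinates with distinct absolute values. These are the directions of the rods. Rotate the period lattice $\Lambda$ of the box so that
\begin{equation}\label{irr}
\text{each }h\in\Lambda\setminus\{0\}\text{ lies in no rational plane, and }h\cdot e\notin\Z\text{ for }e\in\cE .
\end{equation}
A rational plane is the span of two rational vectors. Since $d\ge3$, almost every rotation will do.

Write $\hat v=(1,v)\in\R^{1+d}$, and let $[v]$ be the unit mass at the velocity $v$. Gas spheres will have velocities in
\[
\cG=\{v\in\Q^d:\ v_1>0,\ v\notin\spn(e,e')\text{ for all }e,e'\in\cE\}.
\]
A rational vector is \emph{allowed} if it is not parallel to $\bn_1$ and is neither parallel nor orthogonal to any $e\in\cE$. A \emph{kick} is a transition $v\to v'$ in $\cG$ such that $p=v-v'$ is allowed and $v,v',e$ are linearly independent for every $e\in\cE$. If
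\begin{equation}\label{elastic}
(v'-w)\cdot p=0,
\end{equation}
the kick is produced by a nongrazing elastic collision with a sphere whose velocity changes from $w$ to $w+p$. The center of that sphere is displaced from the center of the gas sphere by $\eps p/|p|$.

A \emph{plan} is a finite set of polygonal world lines in $\R^{1+d}$ with rational velocities, called \emph{helpers}. Each helper rests at one and the same place in the distant past and future. A \emph{port} $\sigma$ is a corner $D_\sigma$ of a helper, with velocity jump $w\to w+p$, together with a kick satisfying \eqref{elastic}. Its two \emph{legs} are the incoming and outgoing flights of the gas particle. The \emph{yield} of a plan is the sum of $[v']-[v]$ over its ports.

There are two kinds of \emph{device}. A \emph{shuttle} is a plan with one helper, all of whose corners are ports. A \emph{cradle} is a pair of plans with an axis $\R e$, $e\in\cE$, and is described in Section \ref{cradles}. Every device must satisfy two conditions.

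\begin{itemize}
\item[(D1)] The line of a leg meets the helpers of its plan only at its port. In a cradle, the spatial position of the port is not in $\spn(v,e)$, where $v$ is the velocity of the leg.
\item[(D2)] Let $v,w$ be velocities of legs at different ports $\sigma,\pi$ of the device. Then $v,w,e'$ are linearly independent for all $e'\in\cE$, the vector $D_\sigma-D_\pi$ is not in $\spn(\hat v,\hat w)$, and no leg at a third port is parallel to this plane.
\end{itemize}

\begin{lemma}\label{choice}
Suppose that the intended ports are distinct points with allowed jumps, and in a cradle lie off the axis. Then kicks satisfying (D1) and (D2) exist. If finitely many alternative kicks satisfying (D1) are prescribed at one port of a shuttle, the other kicks can be chosen to suit all of them.
\end{lemma}

\begin{proof}
Treat the ports in turn, starting with the prescribed one. Require in addition that the line of a leg contain no other port; for a shuttle this is part of (D1). At a new port, $v'$ ranges over the rational points of the hyperplane \eqref{elastic}, of dimension at least $2$, and $v=v'+p$. Both first components are positive on a nonempty open part of it, because $p$ is not parallel to $\bn_1$.

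The velocities $x$ for which $\hat x$ lies in a given subspace of dimension at most $2$ are contained in a line. Hence the first part of (D1), the additional requirement, and the last two parts of (D2) exclude only finitely many lines. For the condition on $D_\sigma-D_\pi$, this uses that the earlier leg is not parallel to $D_\sigma-D_\pi$.

Every other requirement excludes $v$ or $v'$ from a subspace of dimension at most $2$ that contains some $e\in\cE$. Since $p\cdot e\neq0$, this removes only a proper affine subspace of the hyperplane.
\end{proof}

\subsection{Changing velocities at one place}

\begin{lemma}\label{shuttle}
Every finitely supported signed measure on $\cG$ with zero mass, momentum and energy is a linear combination of yields of shuttles. The negative of such a yield is again such a yield.
\end{lemma}

\begin{proof}
The reflection $(t,x)\mapsto(-t,-x)$ maps shuttles to shuttles and reverses all kicks. This gives the second statement. For the first, let $\phi:\cG\to\R$ annihilate all yields. By linear duality, it suffices to show that $\phi$ is a combination of $1$, the components of $v$, and $|v|^2$.

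Take two kicks $v\to v'$ and $\tilde v\to\tilde v'$ with the same $p$ and with $v'\cdot p=\tilde v'\cdot p$. Choose a rational solution $w$ of \eqref{elastic} outside $\spn(v,p)$ and $\spn(\tilde v,p)$, such that $w$, $2w+p$ and $3w+2p$ are allowed. These conditions exclude only proper affine subspaces of the solutions. Let a helper start from the origin and move with velocities $w$, $w+p$, $-2w-p$, each for unit time. It stays in $\spn(w,p)$, which contains none of the four given velocities. Both kicks therefore satisfy (D1) at its second corner. Lemma \ref{choice} gives two shuttles that differ only in this kick. Thus $\phi(v')-\phi(v)$ depends only on $p$ and $v'\cdot p$.

For rational $w$ and allowed $p$ we may now define $\Gamma(w,w+p)=\phi(v')-\phi(v)$, using any kick that satisfies \eqref{elastic}. This function is antisymmetric.

Let $0=w_0,w_1,\dots,w_k=0$ have allowed increments. Choose positive rational durations $t_i$, with $t_1$ so large that $x=-\sum t_iw_i$ is allowed. The successive velocities $w_0,\dots,w_k,x,0$ then define a shuttle. Its last two kicks contribute opposite amounts, so $\sum\Gamma(w_{i-1},w_i)=0$. Any two rational vectors are joined by two allowed increments. Hence
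\[
\Gamma(w,w')=\psi(w)-\psi(w')
\]
for a function $\psi$ on $\Q^d$. For allowed $p$ and rational $q\perp p$, it satisfies
\[
\psi(w+p)-\psi(w)=\psi(w+q+p)-\psi(w+q).
\]

What remains is the familiar determination of collision invariants. Taking $p\parallel\bn_i$ with $i\ne1$, and $q\parallel\bn_k$ with $k\ne i$, shows that $\psi(w)=\sum\psi_i(w_i)$. Taking $p=s(\bn_i+\bn_k)$ and $q=s(\bn_i-\bn_k)$ shows that the second differences of step $s$ of all the $\psi_i$ have one constant value. So the $\psi_i$ are polynomials of degree at most $2$ with a common quadratic coefficient on every grid $s\Z$, and therefore on $\Q$. Thus $\psi$ has the required form.

Finally, the choice $w=v'$ gives $\phi(v')-\phi(v)=\psi(v')-\psi(v)$ for every kick. Any two points of $\cG$ are joined by two kicks through a generic third point. Hence $\phi-\psi$ is constant.
\end{proof}

\subsection{Moving momentum and energy between two places}\label{cradles}

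Fix $e\in\cE$ and $(u,u')=(1,2)$ or $(2,1)$. Choose rational vectors $m,o$ such that $e,m,o$ are mutually orthogonal, $|m|\ge4$ and $|o|\ge10|m|$. A cradle has a left and a right plan. Each has three helpers: a \emph{slider}, which enters and leaves the rod sideways, and two \emph{hammers}.

The left slider enters the rod and is knocked along it. The pulse reaches the right slider, which is knocked out. Later the process runs backwards at a different speed. The four velocity changes $w\to w'$ of the sliders are
\[
\begin{array}{lll}
\text{time }0:&\text{left }\ m\to ue,&\text{right }\ ue\to m,\\
\text{time }1:&\text{right }\ {-m}\to-u'e,\quad&\text{left }\ {-u'e}\to-m .
\end{array}
\]
Each is produced by its own hammer, whose velocity changes from $w'+o$ to $w+o$. These collisions conserve momentum and energy. In the plans they occur at the spatial origin, where a slider is drawn at rest while it is part of the rod.

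Draw the off-axis segments next to these collisions with duration $1/10$. Give each helper a generic rational parking place. Join the free end of each segment to this parking place by two further segments, within time $1/3$ of the collision. Choose the intermediate vertices in turn, rational and generic. Meeting another helper of the plan, meeting the axis, or having a jump that is not allowed would confine such a vertex to a proper affine subspace, so none of this happens. All corners off the axis are distinct points. Make them ports by Lemma \ref{choice}.

Let $\gamma^-$ and $\gamma^+$ be the left and right yields. The helpers begin and end at rest, so they pass on to the gas whatever they receive from the rod. The mass, momentum and energy of $\gamma^\pm$ are therefore
\begin{equation}\label{moments}
\pm\Bigl(0,\ (u+u')e,\ \tfrac12(u^2-u'^2)\Bigr).
\end{equation}
For the $2d$ cradles, the momentum--energy vectors $(3e,\pm3/2)$ span $\R^{d+1}$.

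\begin{lemma}\label{cradle}
There is a constant $C_0$ with the following property. Let $I$ be as in Lemma \ref{rod}, with gaps of at least $C_0\kappa/\eps$, where $\kappa\ge C_0\eps$ is small. One rod along $\R e$, with a set of helpers for each $i\in I$, can perform a cycle such that:
\begin{itemize}
\item[(a)] the helpers of $i$ follow the two plans, scaled by $\kappa$ and centered at $i\eps'e$ and $(i\eps'+1)e$, with space-time errors $O(\eps)$ and with exactly the planned velocities at the ports;
\item[(b)] the ports for different $i$ are exact translates of each other;
\item[(c)] every sphere ends at rest where it started;
\item[(d)] apart from the jumps at the ports, the motion is regular.
\end{itemize}
The constant in (a) does not depend on $I$ or $\kappa$.
\end{lemma}

\begin{proof}
At time $0$ start the motion of Lemma \ref{rod}. At time $\kappa$ start its reverse, with speed $u'$. The spheres that move at the start and at the end of the first motion are the left and right sliders. Translate the excursions of the sliders by $O(\eps)$ to fit these motions. The two excursions of a slider need the same spatial translation, and the rest between them absorbs the difference in time. Translate the whole world line of each hammer so that at its collision it is displaced from the slider by $-\eps\omega$, where $\omega=(w'-w)/|w'-w|$. This gives (a)--(c).

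For large $C_0$, only the neighborhoods of the hammer collisions need checking for (d). A slider moves sideways while the spheres on the axis rest, and its axial distance from each of them exceeds $\eps$.

Next, $w\cdot\omega<0<w'\cdot\omega$ and $o\cdot\omega=0$. Near its collision the slider has velocity $w$ or $0$ before, and $w'$ or $0$ afterwards. Its separation from the hammer in the direction $\omega$ thus decreases strictly to $\eps$ and then increases strictly.

Finally, let another sphere of the rod be at $se$, measured from the slider's position at the collision. Then $|s|\ge0.95\eps$. Since $|\omega\cdot e|\le1/\sqrt5$,
\[
|se+\eps\omega|^2\ge\eps^2+s^2-2\eps|s|/\sqrt5\ge1.05\,\eps^2 .
\]
The vector $se+\eps\omega$ is orthogonal to $o$, and the hammer's velocities make an angle of tangent at most $1/10$ with $o$. The squared distance from the hammer therefore stays at least $1.05\cdot\frac{100}{101}\eps^2>\eps^2$.
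\end{proof}

\subsection{A schedule for point particles}

I first simplify the history, changing $f$ and $E$ by arbitrarily small amounts.

Extend $f$ to all times by free flight. Convolve it with a narrow smooth kernel in $t$ and a Fej\'er kernel in $x$. This preserves \eqref{laws}. For a large integer $W$, round velocities with $|v|\le W$ toward zero to the grid $\Z^d/W$, and replace the others by $0$. The energy does not increase, and the current loses a trigonometric polynomial $\zeta(t,x)$ that is uniformly $O(1/W)$. Restore it by adding $\sum_i\zeta_i([\bn_i]-[0])$. Restore positivity by adding constant densities $O(1/W)$ at these velocities.

The energy is now a smooth function $E_1(t)\le E'$, with a constant $E'=E+O(1/W)$. Add the spatially uniform measure
\[
W^{-2}\bigl(E'-E_1(t)\bigr)\bigl([W\bn_1]+[-W\bn_1]-2[0]\bigr)+2E'W^{-2}[0].
\]
It has constant mass $O(W^{-2})$ and zero momentum, and it makes the energy constant. Normalize the mass. A generic rational Galilean boost with large first component moves the finitely many velocities into $\cG$. Boosts preserve the dynamics and the distance $\|\cdot\|$, so we may work in this frame.

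The history now has the form $F=\sum_vF_v(t,x)[v]$. The $F_v$ are smooth in $t$ and are trigonometric polynomials of bounded degree in $x$. Put
\[
q=\sum_v(\partial_t+v\cdot\nabla)F_v\,[v].
\]
The mass of $q$ vanishes pointwise, and its momentum and energy have spatial mean zero. Expand the latter in the momentum--energy vectors of the right yields $\gamma_G^+$ of the cradles $G$, with trigonometric polynomials $\zeta_G(t,x)$ of mean zero as coefficients. By \eqref{irr}, the equation
\[
a_G(t,x-e_G)-a_G(t,x)=\zeta_G(t,x)
\]
can be solved in each Fourier mode. Adding a constant makes $a_G$ positive.

Subtract from $q$ the first sum in \eqref{rates} below. By \eqref{moments}, the remainder has zero mass, momentum and energy at every point. It takes values in a finite-dimensional space. Lemma \ref{shuttle} therefore gives finitely many shuttles with nonnegative Lipschitz rates such that
\begin{equation}\label{rates}
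q=\sum_{\rm cradles}\bigl(a_G(t,x)\gamma_G^-+a_G(t,x-e_G)\gamma_G^+\bigr)+\sum_{\rm shuttles}a_G(t,x)\gamma_G .
\end{equation}

Let $U\subset\cG$ consist of the velocities in $F$ and on the legs of these devices. Add a small constant to $F_v$ for each $v\in U$ and normalize again, scaling the rates accordingly. Now all $F_v$ are bounded away from zero. From here on, all velocities of gas and devices belong to a fixed finite set. It is thus enough to approximate $F$ in $\|\cdot\|$, because the energy is then approximated too.

Let $1/\tau$ be a large integer and put $R=\tau^{-2}$. Use as sites the points of $\tau\Z^d/q_0$, where $q_0$ is a common denominator for $U$ and $\cE$. For the moment we work in $\R^d$. At time $0$, put $\lfloor\tau^{-2}F_v(0,x)\rfloor$ point particles of velocity $v$ at each site with $|x|\le R$. They move freely between \emph{rounds}, which take place at the times $i\tau\le T$, $i\ge1$.

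In round $i$, apply each device $G$ exactly $\lfloor\tau^{-1}a_G(i\tau,x)\rfloor$ times at every site with $|x|\le R-3i$. An application performs the kicks of $G$ instantly on particles at $x$, except that the right plan of a cradle acts at $x+e_G$. No particle is used twice in a round.

By induction, after round $i$ the occupation numbers at the sites with $|x|\le R-3i-1$ are
\[
\tau^{-2}F_v(i\tau,x)+O(i+1).
\]
Indeed, for $\tau\max_U|v|\le1$, the statement for round $i-1$ supplies a number of order $\tau^{-2}$ of particles of every velocity at every site used in round $i$. Only $O(\tau^{-1})$ are needed. Taylor's formula and \eqref{rates} show that the round adds an error $O(1)$.

The boundary layer contains a fraction $O(\tau)$ of the particles. The normalized empirical measure of this \emph{schedule}, projected to the periodic box, is therefore within $O(\tau)$ of $F$ at all times. A fraction $O(\tau)$ of the particles is kicked in any one round. Particles that start at $|x|>R-1$ are never kicked, and I call them \emph{spectators}.

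\subsection{Bringing the schedule into general position}

In the schedule many world lines coincide, and devices have no size. We must separate the lines without changing any velocity. The obstruction is that closed circuits of flights would no longer close. I remove it by passing to a large box in an abelian covering and cutting at its boundary, as in the criterion of F\o lner (1955).

From now on, each application $\alpha$ has its own set of ports. The \emph{base point} $P_\sigma$ of a port is the space-time point at which the schedule performs its kick. A \emph{link} $l$ is a flight of velocity $v_l$ from a port $l^-$ to a port $l^+$ in a later round. Let $M$ be the number of links. Introduce parameters $s_\alpha\in\R^{1+d}$, $\lambda_\alpha\in\R$ and $\theta_l\in\R$, and set
\[
y_\sigma=s_\alpha+\lambda_\alpha D_\sigma\quad(\sigma\text{ a port of }\alpha),\qquad
\beta_l=\theta_l\hat v_l+y_{l^-}-y_{l^+}.
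\]
Make a \emph{copy} $(\alpha,k)$ of every application for each $k\in\{1,\dots,L\}^M$. To a point $D$ of its plans assign the \emph{offset}
\[
Y=s_\alpha+\lambda_\alpha D+\sum_lk_l\beta_l .
\]

Join the port $(l^-,k)$ to the port $(l^+,k+1_l)$, where $1_l$ is the $l$th coordinate vector. Their offsets differ by $\theta_l\hat v_l$. If the partner of a leg would lie outside the box of indices, prolong that leg by free flight. The flights now form a finite number $n_*$ of polygons. Only $2ML^{M-1}$ legs have been prolonged. At the base points, the empirical measure of the polygons thus differs from that of the schedule by $O(M/L)$.

The base point and offset of a flight are those of one of its ports. A spectator has its initial point as base point, and each of its $L^M$ copies gets a freely chosen offset. Assign an arbitrary direction $e\in\cE$ to each shuttle. The \emph{offsets of a copy} are those of its helpers and its axis. They form a compact set modulo $\R\times\R e$.

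\begin{lemma}\label{generic}
The parameters can be chosen, with all $\lambda_\alpha>0$, such that:
\begin{itemize}
\item[(a)] Offsets of two different copies, with directions $e,e'$, never differ by an element of $\R\times\spn(e,e')$.
\item[(b)] If a flight of velocity $v$ is not a leg of a given copy with direction $e$, their offsets never differ by an element of $\R\times\spn(v,e)$.
\item[(c)] If the offsets of two flights with velocities $v,w$ differ by an element of $\spn(\hat v,\hat w)$, the flights belong to one polygon, and all flights between them are parallel to this subspace.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Pi$ for the subspace in question; it is proper since $d\ge3$. The offsets of spectators can be chosen last, far from all others modulo each $\Pi$, so we ignore them. With $\nu=k'-k$, the offsets of the ports $(\sigma',k')$ and $(\sigma,k)$ differ by
\begin{equation}\label{diff}
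\sum_l\nu_l\theta_l\hat v_l+\sum_\pi c_\pi y_\pi,\qquad
c=1_{\sigma'}-1_\sigma+\sum_l\nu_l(1_{l^-}-1_{l^+}).
\end{equation}
This is linear in the parameters. For generic values it lies in $\Pi$ only if it does so identically. In that case $\nu_l=0$ unless $\hat v_l\in\Pi$, and the $c_\pi$ sum to zero over each application.

First put all $\lambda_\alpha=0$ and choose $s,\theta$ generic. Then each copy has a single offset. In case (a), no link is parallel to $\Pi$, by the definition of $\cG$. So $\nu=0$, and the two copies coincide.

In case (b), each application has at most one leg parallel to $\Pi$, by (D2) and the definition of a kick. The links with $\nu_l\neq0$ thus have no application in common. The zero sums leave two possibilities. Either the given copy is the one carrying the flight, or the two copies are joined by a single link parallel to $\Pi$. That link must then be the flight itself. In both cases the flight is a leg of the given copy.

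By compactness, (a) and (b) persist for nearby parameters. Among these choose a generic point with all $\lambda_\alpha>0$. In case (c) we obtain the further condition $\sum c_\pi D_\pi\in\Pi$ for each application. Every port with $c_\pi\ne0$ has a leg parallel to $\Pi$. By (D2), an application has at most two such ports, and their difference is not in $\Pi$. Hence $c=0$.

The graph of ports and links is a disjoint union of paths. So $c=0$ means that $\nu$ is the oriented path from $\sigma$ to $\sigma'$. Its lift leads from $(\sigma,k)$ to $(\sigma',k')$. The lift stays in the box of indices, because each coordinate changes at most once. This proves (c).
\end{proof}

\subsection{From point particles to spheres}

Put $\eta=K\eps$ and $\Delta=K'\eps'$, with integers $1\ll K\ll K'$. Build each application at the scale $\kappa=\lambda_\alpha\eta$, displaced by $\eta s_\alpha$ from its place in the schedule. For a cradle use Lemma \ref{cradle}, with the set $I$ given below. At the port $\sigma$, the center of the gas sphere must then be at a point $P_\sigma+y^*_\sigma$, where $y_\sigma^*=\eta y_\sigma+O(\eps)$. Translate the copy $(\alpha,k)$ further by
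\[
\sum_lk_l\bigl(\eta\theta_l\hat v_l+y^*_{l^-}-y^*_{l^+}\bigr).
\]
The two ends of a link now differ by $P_{l^+}-P_{l^-}+\eta\theta_l\hat v_l$. For small $\eps$ this is a positive multiple of $\hat v_l$, so all flights fit exactly. Every object is displaced from its base point by $\eta Y+O(\eps)$, where $Y$ is its offset.

To reach $N$ spheres, repeat this structure with the space-time \emph{shifts}
\[
\xi=\Delta\Bigl(i,\ \sum_{e\in\cE}b_eA_ee+Az\Bigr),\qquad
0\le i<J=\lfloor r/\Delta\rfloor,\quad 0\le b_e<B,\quad z\in Z .
\]
Here $r>0$ is small, and $Z$ is any set of integer vectors with $z_1=0$ and $|z|\le r/(A\Delta)$. The positive integers $A_e$ and $A$ are chosen such that $A_ee\in\Z^d$ and the following holds.

\begin{itemize}
\item[(S)] Let $S=\spn(v,w)$ with $v,w\in U\cup\cE$. If the spatial parts of two shifts differ by an element of $S$, then $z-z'\in S$, and $b_e=b'_e$ for all $e\notin S$.
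\end{itemize}

To achieve this, choose $(A_e)$ outside finitely many proper subspaces, so that $\sum(b_e-b_e')A_ee\in S$ implies the statement about the $b_e$. The image of $\Z^d$ in $\R^d/S$ is discrete, so a large $A$ then forces $z-z'\in S$. All shifts lie in $\Delta\Z^{1+d}$, and $|\xi|\le3r$ for small $\eps$.

Every shift gets its own gas spheres. Devices, however, are shared in two ways. Shifts that differ only in $i$ use the same device in successive cycles. This is possible because a cycle lasts $O(\eta)\ll\Delta$ and restores the device. In addition, for a cradle of direction $e$, the $B$ values of $b_e$ use one rod simultaneously. This is Lemma \ref{cradle} with $I=\{K'A_eb:0\le b<B\}$.

\subsection{The absence of other collisions}

We work on the time interval $[-1,T+1]$. The construction then occupies a bounded part of $\R^d$, so only finitely many periods $h\in\Lambda$ matter.

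Suppose that two objects lie, up to errors $O(\eps)$, in $P+\xi+\eta Y+\Pi$ and $P'+\xi'+\eta Y'+\Pi$. Here $\Pi$ is one of the finitely many rational subspaces used below. Their separation is bounded below, up to $O(\eps)$, by the minimum over $h$ of the norm in $\R^{1+d}/\Pi$ of
\begin{equation}\label{three}
\bigl(P-P'-(0,h)\bigr)+(\xi-\xi')+\eta(Y-Y').
\end{equation}
In this quotient the first term is zero or at least a fixed positive constant. The second is at most $6r$, and is zero or at least a constant times $\Delta$. The third is $O(\eta)$.

Choose $r$ small, $K$ large, and $K'/K$ large. Contact is then impossible unless the first two terms both vanish. It is also impossible whenever Lemma \ref{generic} or (D1) keeps $Y-Y'$ out of $\Pi$, since the third term is then at least a constant times $\eta$. None of these choices depends on $B$ or $Z$. There are three cases.

\emph{Two gas spheres.} Let their velocities be $v,w$, and take $\Pi=\spn(\hat v,\hat w)$. By Lemma \ref{generic}(c), they follow shifts of the same polygon, and $P-P'\in\Pi$. Hence $h\in\spn(v,w)$, and $h=0$ by \eqref{irr}. The space $\spn(v,w)$ is spanned by a single gas velocity or by the two velocities of a kick, so it contains no $e\in\cE$. By (S), the two shifts have the same $x_1$-coordinate.

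Along the polygon, $x_1$ increases at a rate bounded below. Two of its points whose $x_1$-coordinates differ by at most $\eps$ are therefore $O(\eps)$ apart in space-time. Contact thus requires $|\xi-\xi'|=O(\eps)$. For large $K'$ this means $\xi=\xi'$, and the two spheres are the same.

\emph{A gas sphere and a sphere of a device.} Let $v$ be the velocity of the gas sphere, and take $\Pi=\R\times\spn(v,e)$. By Lemma \ref{generic}(b), the flight is a leg of the same copy, possibly with another shift. The second part of (D1) then excludes contact with spheres on the axis.

For a helper, take $\Pi=\R\times\R v$. Vanishing of the first term in \eqref{three} gives $h\in\spn(v,e)$, hence $h=0$. Since $e\notin\R v$, the leg and the helper belong to the same plan. Vanishing of the second term, together with (S) and $v_1>0$, shows that the spatial shifts agree. The gas sphere is near this plan only within a time $O(\eta)\ll\Delta$ of its kick. During that time the helpers rest or perform the cycle containing this kick. By (D1), the only contact is the intended collision.

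\emph{Two spheres of devices.} By Lemma \ref{generic}(a), they belong to the same copy. With $\Pi=\R\times\R e$, condition \eqref{irr} gives $h=0$. Since $e_1\ne0$, condition (S) shows that their spatial shifts differ only in $b_e$. Distinct shuttles of this kind stay at distance at least $\Delta-O(\eta)$. Cradles of this kind share a rod and are covered by Lemma \ref{cradle}.

The construction is therefore an exact and regular motion of hard spheres.

\subsection{Counting the spheres}

Each $z\in Z$ contributes a block with $n_*JB^d$ gas spheres. The block has $O(B^d)$ helpers and, because rods are shared, $O(B^{d-1}/\eps)$ spheres in rods. Since $J$ is of order $1/\eps$, the devices contain a fraction
\[
O(\eps+1/B)
\]
of all spheres, with a constant independent of $B$. Fix $B$ so large that this fraction is small.

A block now has a size of order $1/\eps$, and a number of order $\eps^{1-d}$ of blocks is available. If $C\eps^{-1}\le N\le C^{-1}\eps^{-d}$ with $C$ large, then $\eps$ is small, and we can take the smallest number $|Z|$ of blocks that contain at least $N$ spheres. This number is as large as we wish. The surplus is less than one block. For $|Z|\ge2n_*$ there are enough spectators to remove it, and deleting spectators affects no other sphere.

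We also take $r\ll\tau$. The gas polygons are displaced by $O(r)$, which alters the velocities at a given time only for the participants of one round. Altogether,
\[
\sup_t\|\mu_t-F_t\|=O(\tau)+O(M/L)+O(r)+O(\eps+1/B)+O(1/|Z|).
\]
This is as small as desired when $\tau$, $L$, the offsets, $r$, $K$, $K'$, $B$ and $C$ are chosen in this order.

Finally, regular motions depend continuously on their initial states. Nearby motions have the same collisions at slightly different times. At any instant, each block has a number of collisions that is bounded independently of $\eps$, so only a fraction $O(\eps)$ of the spheres is involved. The estimate therefore persists in a neighborhood of the initial state. This completes the proof of Theorem \ref{main}. \qed

\section{Conclusions}

For a dilute hard-sphere gas with $N\eps\to\infty$, the macroscopic content of classical mechanics is exactly \eqref{laws}. Drossel's thesis that the second law needs an additional principle thus holds in a much stronger form. The entropy can follow any continuous curve below its maximum, and the local balance laws that underlie fluid dynamics need an additional principle as well. The reason is that an invisibly small fraction of the spheres can carry momentum and energy across the box. When $N\eps$ is bounded, Theorem \ref{sharp} shows that the local balance of momentum survives for histories of bounded density without hidden energy.

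The special initial states are not confined to a set of measure zero. For a finite time and a finite macroscopic accuracy they contain an open set, so finitely many digits suffice to specify them. I have not estimated the size of these sets. There is no conflict with the theorems of Lanford and of Deng, Hani and Ma, which say that such states are improbable under particular random preparations. The present result shows how much of macroscopic physics rests on that choice of probabilities.

The proof uses a periodic box and at least three dimensions. I have not treated the corresponding questions for discs in the plane, for containers with walls, or for quantum mechanics.

\subsection*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{\medskipamount}

Alexander, R.K. (1975). \emph{The Infinite Hard-Sphere System.} Thesis, University of California, Berkeley.

Bodineau, T., Gallagher, I., Saint-Raymond, L., Simonella, S. (2018). ``One-sided convergence in the Boltzmann--Grad limit.'' \emph{Ann. Fac. Sci. Toulouse Math.} 27; arXiv:1612.03722.

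Bodineau, T., Gallagher, I., Saint-Raymond, L., Simonella, S. (2023). ``Statistical dynamics of a hard sphere gas: fluctuating Boltzmann equation and large deviations.'' \emph{Ann. of Math.} 198; arXiv:2008.10403.

Bony, J.-M. (1987). ``Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace.'' \emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles.}

Burago, D., Ivanov, S. (2021). ``Examples of exponentially many collisions in a hard ball system.'' \emph{Ergodic Theory Dynam. Systems} 41.

Burdzy, K., Duarte, M. (2019). ``A lower bound for the number of elastic collisions.'' \emph{Comm. Math. Phys.} 372, 679--711.

Deng, Y., Hani, Z., Ma, X. (2024). ``Long time derivation of the Boltzmann equation from hard sphere dynamics.'' arXiv:2408.07818.

Deng, Y., Hani, Z., Ma, X. (2025). ``Hilbert's sixth problem: derivation of fluid equations via Boltzmann's kinetic theory.'' arXiv:2503.01800.

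Dostoglou, S., Xue, J. (2015). ``Macroscopic non-uniqueness and limits of Hamiltonian dynamics.'' arXiv:1508.07326.

Drossel, B. (2014). ``On the relation between the second law of thermodynamics and classical and quantum mechanics.'' Preprint of a contribution to B. Falkenburg and M. Morrison (eds.), \emph{Why More Is Different.} Springer.

F\o lner, E. (1955). ``On groups with full Banach mean value.'' \emph{Math. Scand.} 3, 243--254.

Fredkin, E., Toffoli, T. (1982). ``Conservative logic.'' \emph{Int. J. Theor. Phys.} 21, 219--253.

Irving, J.H., Kirkwood, J.G. (1950). ``The statistical mechanical theory of transport processes. IV.'' \emph{J. Chem. Phys.} 18, 817--829.

Jepsen, D.W. (1965). ``Dynamics of a simple many-body system of hard rods.'' \emph{J. Math. Phys.} 6, 405--413.

Lanford, O.E. (1975). ``Time evolution of large classical systems.'' \emph{Lecture Notes in Physics} 38, 1--111.

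Loschmidt, J. (1876). ``\"Uber den Zustand des W\"armegleichgewichtes eines Systems von K\"orpern mit R\"ucksicht auf die Schwerkraft.'' \emph{Wiener Berichte} 73, 128--142.

Serre, D. (2020). ``Hard spheres dynamics: weak vs strong collisions.'' arXiv:2002.09157.

\end{document}
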